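# Relaxation time of Ising spin systems in Ohmic and super-Ohmic baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising system weakly coupled to a bosonic bath with spectral density $\omega^\alpha$ obeys a Glauber-type master equation. For $\alpha>1$ the flip rate vanishes with the local field, and the time dependent mean field equation gives no relaxation time. For the fully connected model we derive the exact asymptotics of the relaxation time for every $\alpha\ge1$, above and at the critical temperature. In a photon bath ($\alpha=3$) the Ohmic laws $(T-T_c)^{-1}$ and $N^{1/2}$ become $N^{3/2}(T-T_c)^{-1/2}$ and $N^{7/4}$. For general couplings we bound the generator from below by the heat-bath generator, although the rates admit no pointwise comparison of the right order. On regular graphs of odd degree $d$ with weakly overlapping neighbourhoods this gives a relaxation time of order $d^{(\alpha-1)/2}/(T-T_c)$ for $1\le\alpha\le3$. The range of $\alpha$ is sharp.

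## I. Introduction

The Ising model fixes the equilibrium of a spin system, while the environment decides how equilibrium is reached. The usual choice is the heat-bath rule [1], in which each spin is refreshed at a constant rate. For a bath of bosons the rates follow from weak coupling theory [2], and they depend on the spectral density $\omega^\alpha$.

Veszeli and Vattay [3] obtained the resulting master equation for Ohmic ($\alpha=1$) and photon ($\alpha=3$) baths. For the fully connected model in the Ohmic bath they found numerically that the relaxation time grows as $(T-T_c)^{-1}$ above the critical temperature and as $N^{1/2}$ at it. They recovered the first law from a time dependent mean field equation. Ohmic rates differ from heat-bath rates by bounded factors, so these orders also follow from rigorous work on Glauber dynamics [4, 5]. Gap estimates are also known for heat-bath dynamics with general couplings [6], and for the mean field Heisenberg model with Metropolis-type rates [7].

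These results do not cover $\alpha>1$. A spin in zero local field then cannot flip, the dynamics is not monotone, and the mean field relaxation rate is zero. This matters because the local fields of a highly connected paramagnet are concentrated near zero. Thermalization by radiation has been studied for the Lipkin-Meshkov-Glick model [8] and for Ising chains [9], and vanishing rates are familiar from kinetically constrained models [10]. We know of no earlier determination of the relaxation time of the equation of [3] for $\alpha>1$.

Section II writes the master equation in operator form. Section III solves the fully connected model, with the result (11). Section IV collects commutator estimates for general couplings, and Section V derives from them the lower bound (20) on the gap. Section VI proves our main inequality (28), which removes the loss in (20) when the couplings overlap weakly. Section VII obtains the two-sided law (29) on regular graphs, shows that its hypotheses are needed, and compares it with the mean field equation.

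## II. Master equation and the heat-bath operator

The energy of $N$ spins $S_i=\pm1$ is $-\sum_{i<j}J_{ij}S_iS_j-\sum_ih_iS_i$, with $J_{ij}=J_{ji}$ and $J_{ii}=0$. The local field is $\tilde h_i=\sum_jJ_{ij}S_j+h_i$. In the master equation of [3], spin $i$ flips at rate $\gamma(-2\tilde h_iS_i)$, where

$$\gamma(\omega)=\frac{\eta|\omega|^\alpha}{|1-e^{-\beta\omega}|},\qquad \beta=1/T .\tag{1}$$

We fix $\alpha\ge1$ and put $p=\alpha-1$. The rate equals $b_i(1-S_im_i)/2$, where $m_i=\tanh\beta\tilde h_i$, $b_i=b(\tilde h_i)$ and

$$b(y)=\gamma(2y)+\gamma(-2y)=2\eta T\,|2y|^p\;\beta y\coth\beta y .\tag{2}$$

So spin $i$ performs heat-bath updates at the rate $b_i$, which does not depend on $S_i$. The factor $\beta y\coth\beta y$ lies between $1$ and $1+\beta|y|$.

Let $\langle\cdot\rangle$ be the Gibbs average and $\langle f,g\rangle=\langle\bar fg\rangle$. Let $E_i$ be the conditional expectation given all spins except $S_i$. Then $\Pi_i=1-E_i$ is an orthogonal projection, and $\Pi_if=(S_i-m_i)D_if$, where $D_if=\frac12(f|_{S_i=1}-f|_{S_i=-1})$. The relaxation rates of the master equation and of the heat-bath dynamics are the eigenvalues of

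$$L=\sum_ib_i\Pi_i\qquad\text{and}\qquad G=\sum_i\Pi_i .\tag{3}$$

Their second smallest eigenvalues are $\lambda$ and $\lambda_G$, and the relaxation time is $t_{\rm r}=1/\lambda$. The trial function $S_1$ shows that $\lambda_G\le1$.

Any $f$ of mean zero can be written as $Gg$, and then $\|f\|^2=\sum_i\langle\Pi_if,\Pi_ig\rangle$. If all $b_i>0$, the Cauchy-Schwarz inequality gives a form of Thomson's principle:

$$\frac1\lambda\le\sup_{g\ \text{nonconstant}}\frac{\sum_i\|b_i^{-1/2}\Pi_ig\|^2}{\|Gg\|^2}.\tag{4}$$

Below, $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants.

## III. Eigenvalues of the uniform Ising model

Take $J_{ij}=J/N>0$ and $h_i=0$, so that $T_c=J$. Put $M=\sum_iS_i$ and $\tau=1-\beta J$. The local field is $Jk/N$ with $k=M-S_i$. We take $N$ even, so that $k$ is odd and $b_i>0$. For odd $N$ and $\alpha>1$ the step from $M=-1$ to $M=1$ is forbidden, and $\lambda=0$.

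**Reduction to the magnetization.** Let $\lambda^{\rm red}\ge\lambda$ be the gap of $L$ on functions of $M$. For the heat-bath dynamics the two gaps are known to agree [5]. Our rates are not monotone, so we argue through (4).

Write $u_i=D_ig$ and expand $\|Gg\|^2=\sum_{i,j}\langle\Pi_ig,\Pi_jg\rangle$. Fix $i\ne j$ and all other spins. Let $\mu_{xy}$ be the Gibbs weight of $S_i=x$, $S_j=y$. Let $u_i^y$ be the value of $u_i$ at $S_j=y$, and $u_j^x$ the value of $u_j$ at $S_i=x$. These four configurations contribute $\sum_{x,y}xy\,c_{xy}u_i^yu_j^x$, where

$$c_{xy}=4\mu_{xy}\,P(S_i=-x\mid S_j=y)\,P(S_j=-y\mid S_i=x).$$

Since the coupling is ferromagnetic,

$$\frac{c_{x,x}}{c_{x,-x}}=\frac{P(S_i=-x\mid S_j=x)}{P(S_i=-x\mid S_j=-x)}\le1,$$

and likewise $c_{x,x}\le c_{-x,x}$. Put $\hat c=\max(c_{++},c_{--})$. Because $u_i^+-u_i^-=u_j^+-u_j^-$, the contribution equals

$$\frac{\hat c}2\left[(u_i^+-u_i^-)^2+(u_j^+-u_j^-)^2\right]-\sum_{x,y}|c_{xy}-\hat c|\,u_i^yu_j^x .\tag{5}$$

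Thus $\|Gg\|^2$ is a permutation invariant quadratic form in the values of $u$, with no positive off-diagonal coefficient.

Replace $u$ by its root mean square $\bar u$ over permutations of the spins. By the Cauchy-Schwarz inequality the form does not increase, and the numerator of (4) is unchanged. Now $\bar u_i$ depends only on $k$, so there are functions $\bar g$ and $F$ of $M$ with $D_i\bar g=\bar u_i$ and $D_iF=\bar u_i/b_i$. They satisfy $LF=G\bar g$, whence

$$\sum_i\|b_i^{-1/2}\Pi_ig\|^2=\langle F,LF\rangle\le\frac{\|LF\|^2}{\lambda^{\rm red}}\le\frac{\|Gg\|^2}{\lambda^{\rm red}} .$$

By (4), for every even $N$, every temperature and every bath,

$$\lambda=\lambda^{\rm red}.\tag{6}$$

**The reduced equation.** The magnetization is a birth and death chain with equilibrium $\pi(M)\propto\binom N{(N+M)/2}e^{\beta JM^2/2N}$. The equilibrium flow from $k-1$ to $k+1$ is

$$C_k=\pi(k-1)\,\frac{N-k+1}2\,\gamma(2Jk/N).$$

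The slowest mode of such a chain is simple and monotone, so here it is odd and vanishes at $M=0$. As in the Hardy inequality approach to these chains [11], $1/\lambda$ is therefore the norm of the Green operator on $M>0$:

$$\frac1\lambda=\|Q\|,\qquad Q=\sum_{k>0\ \rm odd}\frac{|1_{>k}\rangle\langle1_{>k}|}{C_k}.\tag{7}$$

Here $1_{>k}$ is the indicator of $M>k$.

We let $N\to\infty$ in one of two regimes, each with a scale $\ell$ and a probability density $\rho$ on $\mathbb R$:

$$\begin{array}{llll}\text{(i)}&\tau\sqrt N\to\infty,&\ell=\sqrt{N/\tau},&\rho(x)\propto e^{-x^2/2};\\ \text{(ii)}&\tau\sqrt N\to a\in\mathbb R,&\ell=N^{3/4},&\rho(x)\propto e^{-ax^2/2-x^4/12}.\end{array}\tag{8}$$

By Stirling's formula, $\pi(M)/\pi(0)$ is at most a constant times $\exp(-\tau M^2/2N-M^4/12N^3)$. It is asymptotic to this exponential uniformly on $|M|\le R\ell$, for any fixed $R$. On that range we therefore have $\pi(M)\simeq(2/\ell)\rho(M/\ell)$.

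Put

$$\Lambda=2\eta T\,\frac N{\ell^2}\left(\frac{2J\ell}N\right)^p,$$

and split $Q=Q_\le+Q_>$ at $k=R\ell$. Then (2) gives

$$\Lambda Q_\le=\sum_{0<k\le R\ell}\frac2\ell\,\frac{1+o(1)}{(k/\ell)^p\rho(k/\ell)}\,|1_{>k}\rangle\langle1_{>k}| ,\tag{9}$$

with $o(1)$ uniform in $k$.

To bound $Q_>$ we use the drift of the heat-bath chain. For $M\ge R\ell$, concavity of $\tanh$ gives

$$GM=M-\sum_im_i\ge M-N\tanh\frac{\beta JM}N\ge\vartheta M,\qquad\vartheta=1-\frac{\tanh(\beta JR\ell/N)}{R\ell/N}.$$

In regime (i), $\vartheta\ge\tau=N/\ell^2$. In regime (ii), $\vartheta\ell^2/N\to a+R^2/3$, and we take $R$ large enough to make this positive.

Since $\langle1_{>k},GM\rangle=2C_k/b(Jk/N)$, we get $\langle1_{>k},M\rangle\le2C_k/[\vartheta\,b(Jk/N)]$ for $k>R\ell$. Hence $Q_>M\le M/[\vartheta\,b(JR\ell/N)]$ pointwise on $M>0$. The kernel of $Q_>$ is symmetric and nonnegative, so the Schur test yields

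$$\limsup\Lambda\|Q_>\|\le\begin{cases}R^{-p}&\text{in (i)},\\R^{-p}/(a+R^2/3)&\text{in (ii)}.\end{cases}\tag{10}$$

Suppose first that $p<1$. Viewed as a step function of $x=M/\ell$, the vector $\sqrt{\ell\pi/2}\,1_{>k}$ approaches $\sqrt\rho\,1_{x>k/\ell}$ in $L^2(dx)$, uniformly in $k$. Since $x^{-p}$ is integrable at zero, the Riemann sum (9) converges in operator norm. As $R\to\infty$ the norm of its limit increases to $1/\nu$, where

$$\nu=\inf_{F(0)=0}\frac{\int_0^\infty x^pF'(x)^2\rho(x)\,dx}{\int_0^\infty F(x)^2\rho(x)\,dx}.$$

The bound (10) shows that $\nu>0$ and that $\Lambda\|Q\|\to1/\nu$, except in regime (i) with $p=0$. In that case $\nu=1$, and the same Schur test over all $k>0$, with $\vartheta=\tau$, gives the missing bound $\Lambda\|Q\|\le1$.

If $p\ge1$, the sum (9) diverges and is dominated by $k=o(\ell)$. For these $k$ the vector $1_{>k}$ approaches $1_{>0}$, whose squared norm tends to $1/2$. The tail (10) is negligible, so

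$$\Lambda\|Q\|\simeq\frac{\ell^{p-1}}{\rho(0)}\sum_{0<k\le\ell,\ k\text{ odd}}k^{-p}.$$

**Result.** In both regimes (8), the gap of the full master equation satisfies

$$\boxed{\;\lambda\simeq\Lambda\times\begin{cases}\nu,&1\le\alpha<2,\\[2pt]2\rho(0)/\ln\ell,&\alpha=2,\\[4pt]\dfrac{\rho(0)\,\ell^{\,2-\alpha}}{(1-2^{1-\alpha})\,\zeta(\alpha-1)},&\alpha>2.\end{cases}\;}\tag{11}$$

For $\alpha=1$ this proves the laws observed in [3]. Regime (i) gives $\lambda\simeq2\eta(T-T_c)$. Regime (ii) gives $\lambda\simeq2\eta J\nu N^{-1/2}$, where $\nu$ is the gap of the quartic diffusion familiar from critical Curie-Weiss dynamics [12].

For general $\alpha$ and bounded $T$, the relaxation time has the following orders.

| Bath | Regime (i) | Regime (ii) |
|---|---|---|
| $1\le\alpha<2$ | $N^{(\alpha-1)/2}\,\tau^{-(3-\alpha)/2}$ | $N^{(\alpha+1)/4}$ |
| $\alpha=2$ | $N^{1/2}\,\tau^{-1/2}\ln N$ | $N^{3/4}\ln N$ |
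| $\alpha>2$ | $N^{\alpha-3/2}\,\tau^{-1/2}$ | $N^{\alpha-5/4}$ |

In the photon bath the constants are explicit:

$$\lambda\simeq\frac{32\sqrt2\,\eta J^2\sqrt{T(T-T_c)}}{\pi^{5/2}\,N^{3/2}}\quad(T>T_c),\qquad\lambda\simeq\frac{128\,\eta J^3}{12^{1/4}\pi^2\,\Gamma(1/4)\,N^{7/4}}\quad(T=T_c).\tag{12}$$

## IV. Commutators of the spin updates

We now allow couplings and fields of any sign, with every spin coupled to at least one other. We assume, for all $i$ and all configurations,

$$\beta\Big(\sum_j|J_{ij}|+|h_i|\Big)\le K,\tag{13}$$

$$|\tilde h_i|\ge\delta\max_j|J_{ij}|,\qquad0<\delta\le1.\tag{14}$$

The constant $K$ is arbitrary, so there is no high temperature assumption. Condition (14) excludes flips that conserve the energy. It holds with $\delta=1$ for equal couplings and $h_i=0$ on a graph with odd degrees. In Sections IV-VI, $c$ and $C$ denote positive constants that depend only on $K$.

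Put

$$\sigma_i^2=\sum_jJ_{ij}^2,\qquad w_{ij}=J_{ij}/\sigma_i,\qquad w_i=\max_j|w_{ij}|,\qquad x_i=\tilde h_i/\sigma_i .$$

Then $|x_i|\ge\delta w_i$, and by (2),

$$b_i\ge\lambda_0|x_i|^p,\qquad\lambda_0=2\eta T\,(2\min_i\sigma_i)^p .\tag{15}$$

Here $\lambda_0$ is the rate at a typical local field. The worst case rate can be smaller by a factor $(\delta w_i)^p$, which is why a pointwise comparison with $G$ is too weak. Instead we estimate products of the $\Pi_i$, in the spirit of the Bochner method [13, 14].

Define $a_j=E_jS_j\Pi_j$. Then $\|a_jg\|\le\|\Pi_jg\|$, $[\Pi_j,a_j]=-a_j$ and $[\Pi_j,S_j]=a_j^*-a_j$. For $j\ne k$, $X_j\in\{\Pi_j,a_j\}$ and $X_k\in\{\Pi_k,a_k\}$,

$$\|[X_j,X_k]g\|\le C\beta|J_{jk}|\,(\|\Pi_jg\|+\|\Pi_kg\|),\qquad\|[a_j,a_k^*]\|\le C\beta|J_{jk}| .\tag{16}$$

To see this, fix all spins other than $j$ and $k$. The operators become $4\times4$ matrices that depend smoothly on $\beta J_{jk}$ and on two effective fields, all in $[-K,K]$. They commute at $J_{jk}=0$, so their commutators have norm at most $C\beta|J_{jk}|$. Moreover $[X_j,X_k]$ annihilates constants, and the variance of $g$ on the four states is at most $C(\|\Pi_jg\|^2+\|\Pi_kg\|^2)$. Averaging over the other spins proves (16).

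The symmetric matrix $(\beta|J_{jk}|)$ has row sums at most $K$, hence norm at most $K$. Summing (16) therefore gives

$$\sum_j\|[G,\Pi_j]g\|^2+\sum_j\|[G,a_j]g\|^2\le C\langle g,Gg\rangle .\tag{17}$$

Let $A=\sum_j\theta_ja_j$, with real $\theta_j$ and $\sum_j\theta_j^2\le1$. Then

$$\|Ag\|^2\le\langle g,Gg\rangle,\qquad\|[G,A]g\|^2\le C\langle g,Gg\rangle,\qquad\|A^*g\|^2\le\|Ag\|^2+C\|g\|^2 .\tag{18}$$

The first two bounds follow from the Cauchy-Schwarz inequality and (17). The third follows from (16), because $[A,A^*]=\sum_{j,k}\theta_j\theta_k[a_j,a_k^*]$.

## V. Smallest eigenvalue for arbitrary couplings

We first bound the weight that a function can put on small local fields. Fix $i$ and $\varepsilon\ge w_i$. Let $\phi$ be $x_i$ truncated to $[-3\varepsilon,3\varepsilon]$, and take $\theta_j=w_{ij}$ in $A$. A direct calculation on the two values of $S_j$ gives, for real $u$,

$$\langle\phi u,(A^*-A)u\rangle=\frac12\sum_j\left\langle(1-m_j^2)\,w_{ij}(\phi^+-\phi^-)\,u^+u^-\right\rangle ,$$

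where $\pm$ indicates $S_j=\pm1$.

The factor $w_{ij}(\phi^+-\phi^-)$ lies in $[0,2w_{ij}^2]$, and it equals $2w_{ij}^2$ when $|x_i|\le\varepsilon$. Also $u^+u^-\ge u^2/2-2(D_ju)^2$, and $1-m_j^2\ge\cosh^{-2}K$. So the right side is at least

$$c\,\langle u^21_{|x_i|\le\varepsilon}\rangle-2w_i^2\langle u,Gu\rangle .$$

By (18) the left side is at most $C\varepsilon\langle u,(G+1)u\rangle$. Since $w_i^2\le\varepsilon$, we obtain

$$\langle u^21_{|x_i|\le\varepsilon}\rangle\le C\varepsilon\,\langle u,(G+1)u\rangle .\tag{19}$$

Condition (14) implies

$$|x_i|^{-p}\le\delta^{-p}\Big(1+p\int_{w_i}^1\varepsilon^{-p-1}1_{|x_i|\le\varepsilon}\,d\varepsilon\Big).$$

We combine this with (19) for $u=\Pi_ig$ and sum over $i$. By (17),

$$\sum_i\langle\Pi_ig,(G+1)\Pi_ig\rangle\le\|Gg\|^2+C\langle g,Gg\rangle\le C\|Gg\|^2/\lambda_G .$$

**Result.** By (4) and (15), for all couplings satisfying (13) and (14), and every $\alpha\ge1$,

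$$\boxed{\;\lambda\ge\frac{c\,\delta^p\lambda_0\lambda_G}{1+p\int_w^1\varepsilon^{-p}\,d\varepsilon},\qquad w=\min_iw_i .\;}\tag{20}$$

For $\alpha<2$ the denominator stays bounded as $w\to0$. In the uniform model at fixed $T>T_c$ we have $w\asymp N^{-1/2}$ and $\lambda_G\asymp1$. There (20) reproduces the order in $N$ of all three cases of (11), including the logarithm, so it cannot be improved in general.

## VI. Smallest eigenvalue for weakly overlapping couplings

In the uniform model all local fields become small together. On other graphs, a spin in a small field can be released by its neighbours, whose own fields are not small. We measure the overlap of the couplings by

$$\kappa=\max_{i\ne k}\sum_j|w_{ij}w_{kj}|\le1 ,$$

and show that for small $\kappa$ the denominator of (20) disappears up to $\alpha=3$. The argument is a positive commutator estimate, an idea borrowed from spectral theory [15].

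Write $\Phi_t=(G+t)^{-1}$. Throughout, $t\ge t_0\ge1$, and the constants $c,C$ do not depend on $t_0$.

**A positive commutator.** Fix $i$, and let $U$ be multiplication by $e^{\mathrm ix_i}$. Since $\Pi_j$ commutes with functions of the other spins,

$$U^*GU-G=\mathrm i(A_i^*-A_i)+B,\tag{21}$$

where

$$A_i=\sum_j\theta_{ij}a_j,\qquad\theta_{ij}=\tfrac12\sin2w_{ij},\qquad B=\sum_j\sin^2w_{ij}\,(S_j\Pi_jS_j-\Pi_j).$$

Note that $|\theta_{ij}|\le|w_{ij}|$ and $\|B\|\le1$.

The commutator $Z=[G,U]$ is $U$ times the operator (21), and $Z^*$ is minus the complex conjugate of $Z$. Hence (18) gives

$$\|Zv\|+\|Z^*v\|\le C(\|A_iv\|+\|v\|)\le C\|(G+1)^{1/2}v\|,\qquad\|\Phi_t^{1/2}Z\|+\|\Phi_t^{1/2}A_i\|\le C .\tag{22}$$

We have $\Pi_jS_jE_jv=(S_j-m_j)E_jv$, so $\|\Pi_jS_jv\|\ge\|E_jv\|/\cosh K-\|\Pi_jv\|$. This implies $S_j\Pi_jS_j-\Pi_j\ge(2\cosh^2K)^{-1}-3\Pi_j$. Using $w_{ij}^2/2\le\sin^2w_{ij}\le w_{ij}^2$, we get

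$$B\ge c-3w_i^2G .\tag{23}$$

For real $v$, both $\langle v,(A_i^*-A_i)v\rangle$ and $\langle v,Zv\rangle$ vanish. Therefore $\langle v,Bv\rangle=\langle Uv,Zv\rangle=\langle(U-1)v,Zv\rangle$.

Take a real $u$, and put $v_t=\Phi_tu$ and $\xi=(U-1)u$. Then $(U-1)v_t=\Phi_t(\xi+Zv_t)$, so

$$\langle v_t,Bv_t\rangle=\langle\Phi_t\xi,Zv_t\rangle+\|\Phi_t^{1/2}Zv_t\|^2 .\tag{24}$$

By (22) the first term on the right has modulus at most $C\|(G+t_0)^{1/2}\Phi_t\xi\|\,\|v_t\|$.

We integrate (24) over $t\ge t_0$, using $\int_{t_0}^\infty\Phi_t^2\,dt=\Phi_{t_0}$. Together with (23) and Young's inequality this gives

$$\int\|v_t\|^2dt\le C\|\xi\|^2+Cw_i^2\|u\|^2+C\int\|\Phi_t^{1/2}Zv_t\|^2dt .\tag{25}$$

All integrals over $t$ in this section run from $t_0$ to $\infty$.

**The remainder.** For $r\ge1$, split $v_t=v'+v''$ with $v'=rt\,\Phi_{rt}v_t$ and $v''=G\Phi_{rt}v_t$. For an eigenvalue $n$ of $G$,

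$$\int\frac{n^2\,dt}{(n+rt)^2(n+t)^2}\le\frac1{r(n+t_0)} .$$

So (22) gives $\int\|\Phi_t^{1/2}Zv''\|^2dt\le(C/r)\int\|v_t\|^2dt$.

For $v'$, write

$$A_iv'=rt\,\Phi_{rt}A_iv_t+rt\,\Phi_{rt}[G,A_i]\Phi_{rt}v_t .$$

Since $(rt\,\Phi_{rt})^2\le rt\,\Phi_t$, the first term has squared norm at most $rt\|\Phi_t^{1/2}A_iv_t\|^2$. By (18) the second has norm at most $C\|v_t\|$. With $\Phi_t\le1/t$ and (22), we find

$$\|\Phi_t^{1/2}Zv'\|^2\le Cr\|\Phi_t^{1/2}A_iv_t\|^2+(C/t_0)\|v_t\|^2 .$$

We fix $r$ large, depending only on $K$. For all sufficiently large $t_0$, the terms with $C/r$ and $C/t_0$ are absorbed by the left side of (25). Since $|U-1|^2\le4\min(x_i^2,1)$ and $w_i^2\le\delta^{-2}\min(x_i^2,1)$, we arrive at

$$\int\|\Phi_tu\|^2dt\le C\delta^{-2}\langle\min(x_i^2,1)\,u^2\rangle+C\int\|\Phi_t^{1/2}A_i\Phi_tu\|^2dt .\tag{26}$$

**The overlap.** For a single $i$ the last term of (26) need not be small. It becomes small after we set $u=\Pi_if$ and sum over $i$, because

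$$\sum_i\|\Phi_t^{1/2}A_i\Pi_ig\|^2\le C(\kappa+1/t)\,\langle g,Gg\rangle .\tag{27}$$

To prove (27), note that $\sum_i\|[A_i,\Pi_i]g\|^2\le C\langle g,Gg\rangle$ by (16). So we may replace $A_i\Pi_i$ by $\Pi_iA_i$, at the cost $C\langle g,Gg\rangle/t$.

Take real functions $y_i$ with $\sum_i\|y_i\|^2=1$, and put $z_i=\Phi_t^{1/2}y_i$. Then

$$\Big|\sum_i\langle z_i,\Pi_iA_ig\rangle\Big|^2=\Big|\sum_j\Big\langle\sum_i\theta_{ij}\Pi_iz_i,\,a_jg\Big\rangle\Big|^2\le\langle g,Gg\rangle\sum_j\Big\|\sum_i\theta_{ij}\Pi_iz_i\Big\|^2 .$$

For $i\ne k$ we have $|\sum_j\theta_{ij}\theta_{kj}|\le\kappa$. Exchanging the two projections by (16) gives

$$|\langle\Pi_iz_i,\Pi_kz_k\rangle|\le\|\Pi_kz_i\|\,\|\Pi_iz_k\|+C\beta|J_{ik}|\,\|z_i\|\,\|z_k\| .$$

Expanding the square, we obtain

$$\sum_j\Big\|\sum_i\theta_{ij}\Pi_iz_i\Big\|^2\le\sum_i\langle z_i,(C+\kappa G)z_i\rangle\le C/t+\kappa .$$

The supremum over the $y_i$ proves (27).

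**Summation over the spins.** For real $f$, put $g_t=\Phi_tf$. Then $\Phi_t\Pi_if=\Pi_ig_t-e_i$, with $e_i=\Phi_t[G,\Pi_i]g_t$. By (17), $\sum_i\|e_i\|^2\le Ct^{-2}\langle g_t,Gg_t\rangle$. For large $t_0$, this bound, (22) and (27) give

$$\sum_i\|\Phi_t\Pi_if\|^2\ge\tfrac14\langle g_t,Gg_t\rangle,\qquad\sum_i\|\Phi_t^{1/2}A_i\Phi_t\Pi_if\|^2\le C(\kappa+1/t_0)\langle g_t,Gg_t\rangle .$$

Summing (26) with $u=\Pi_if$ therefore yields

$$\left[\tfrac14-C(\kappa+1/t_0)\right]\langle f,G\Phi_{t_0}f\rangle\le C\delta^{-2}\sum_i\left\langle\min(x_i^2,1)\,(\Pi_if)^2\right\rangle .$$

We choose $t_0$ large and $\kappa_0$ small, both depending only on $K$, so that the bracket is at least $1/8$ for $\kappa\le\kappa_0$. For $0\le p\le2$ we have $\min(x_i^2,1)\le|x_i|^p$. By (15) the last sum is then at most $\langle f,Lf\rangle/\lambda_0$.

**Result.** There are $c,\kappa_0>0$, depending only on $K$, such that (13), (14), $\kappa\le\kappa_0$ and $1\le\alpha\le3$ imply

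$$\boxed{\;L\ge c\,\delta^2\lambda_0\,\frac G{1+G},\qquad\text{and in particular}\qquad\lambda\ge c\,\delta^2\lambda_0\,\lambda_G .\;}\tag{28}$$

The first relation is an operator inequality, so by the min-max principle it bounds every eigenvalue of $L$. Any lower bound on the heat-bath gap now transfers to the bosonic bath, at any temperature allowed by (13).

## VII. Regular graphs and the time dependent mean field equation

Consider the ferromagnet with couplings $J/d$ and no external field, on a regular graph of odd degree $d\ge3$. Then $\delta=1$ and $\lambda_0=2\eta T(2J/\sqrt d)^p$. The overlap $\kappa$ is the largest number of common neighbours of two vertices, divided by $d$, so $\kappa\ge1/d$. For example, $\kappa=1/d$ on graphs without 4-cycles and $\kappa=2/d$ on the hypercube.

Let $T_c=J$ be the mean field critical temperature and $\tau=1-T_c/T$. We assume $1\le\alpha\le3$, $\kappa\le\kappa_0$ and $\tau\ge\kappa$. We may take $K=1$, so all constants are absolute.

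The standard coupling bound [16, Theorem 15.1] states that $\lambda_G\ge1-d\tanh(\beta J/d)$, which is at least $\tau$. Hence (28) gives $\lambda\ge c\lambda_0\tau$.

For the upper bound we use $M$ as a trial function, which gives $\lambda\le\sum_i\langle b_i\rangle/\|M\|^2$. Let $P$ be the adjacency matrix divided by $d$. Fisher's bound by self-avoiding walks [17] implies $\langle S_jS_k\rangle\le\sum_{n\ge0}(\beta J)^n(P^n)_{jk}$. We have $d(P^2)_{ii}=1$, and for $n\ge1$,

$$d(P^{n+2})_{ii}\le(P^n)_{ii}+\kappa\le2\kappa .$$

Therefore $\langle x_i^2\rangle\le1+2\kappa/\tau\le3$. By (2), $\langle b_i\rangle\le6\lambda_0$. The Lebowitz inequality [18] gives $\langle x_i^4\rangle\le3\langle x_i^2\rangle^2\le27$.

It remains to bound $\|M\|$ from below. Write

$$GM=\tau M+Y,\qquad Y=\sum_i\big(\beta\tilde h_i-\tanh\beta\tilde h_i\big).$$

The derivative of $y-\tanh y$ is at most $y^2$, so

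$$|D_jY|\le d^{-2}\sum_{i\sim j}\big(|x_i|+2/\sqrt d\big)^2,$$

where $i$ runs over the neighbours of $j$. The fourth moment bound gives $\|D_jY\|\le C/d$. Since $Y$ has mean zero and $\lambda_G\ge\tau\ge1/d$,

$$\|Y\|^2\le\tau^{-1}\sum_j\|D_jY\|^2\le\frac{CN}{\tau d^2}\le CN\tau .$$

It follows that

$$\frac N{\cosh^21}\le\sum_i\langle1-m_i^2\rangle=\langle M,GM\rangle\le\tau\|M\|^2+C\sqrt{N\tau}\,\|M\| .$$

This forces $\|M\|^2\ge cN/\tau$, so $\lambda\le C\bar b\,\tau\le C'\lambda_0\tau$, where $\bar b=N^{-1}\sum_i\langle b_i\rangle$.

**Result.** For $1\le\alpha\le3$, odd $d$, $\kappa\le\kappa_0$ and $T-T_c\ge\kappa T$,

$$\boxed{\;t_{\rm r}\asymp\frac{(\sqrt d/J)^{\alpha-1}}{\eta\,(T-T_c)},\;}\tag{29}$$

with absolute constants, uniformly in the size and shape of the graph.

None of the three structural hypotheses can be dropped.

- **Overlap.** On the complete graph with $\alpha\ge2$, (11) gives a relaxation time of larger order in $d$ than (29).
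- **Parity.** On a hypercube of even dimension $d$, the configuration $S_v=(-1)^{v_1+\dots+v_{d/2}}$ has all local fields equal to zero. For $\alpha>1$ it is frozen, so $\lambda=0$.
- **Bath exponent.** Take a Cayley graph of $\mathbb F_2^n$ with odd degree $d\simeq\varepsilon N$. Choose at random $(d-1)/2$ nonzero generators with $v_1=0$ and $(d+1)/2$ with $v_1=1$. A given pair of vertices has on average $(1+o(1))\varepsilon^2N$ common neighbours, and exchanging one generator changes this number by at most two. Azuma's inequality and a union bound give $\kappa\le3\varepsilon$ with high probability. In the configuration $S_v=(-1)^{v_1}$ every local field has modulus $J/d$. Its indicator, as a trial function, gives $\lambda\le2Nb(J/d)=O(\varepsilon^{-1}\lambda_0d^{1-p/2})$. For any $\alpha>3$ this is $o(\lambda_0)$ as $d\to\infty$, so (28) and (29) fail.

Finally, the time dependent mean field equation of [3] reads

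$$\dot m=-b(Jm)\,(m-\tanh\beta Jm).$$

Its linearization at $m=0$ has the rate $b(0)\tau$, which vanishes in every super-Ohmic bath. The bounds leading to (29) show that the true rate is $\lambda\asymp\bar b\,\tau$. Under the hypotheses of (29), the linearized equation therefore has the correct order if $b$ is averaged over the fluctuating local field, rather than evaluated at its mean.

## VIII. Conclusion

We have extended the Ohmic relaxation laws of [3] to super-Ohmic baths and to general couplings. For the fully connected model we found the gap of the full master equation with its exact constant, for every $\alpha\ge1$, above and throughout the critical window. The exponent of $T-T_c$ in the relaxation time changes continuously from $-1$ at $\alpha=1$ to $-1/2$ at $\alpha=2$, and then stays there.

For weakly overlapping couplings the vanishing rates create no additional bottleneck up to and including the photon bath. On regular graphs of this kind the law $t_{\rm r}\propto(T-T_c)^{-1}$ survives, with a prefactor of order $d^{(\alpha-1)/2}$. In a photon bath the fully connected model is therefore not representative of other highly connected systems. We have not determined the sharp constant in (29) or the best value of $\kappa_0$.
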